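\documentclass[leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\K}{\mathscr{K}}
\newcommand{\ex}{\mathscr{E}}
\newcommand{\lie}{\mathfrak{L}}
\newcommand{\hm}{\mathsf{H}}
\newcommand{\ric}{\mathsf{Ric}}
\newcommand{\al}{\alpha}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\cinf}{C^{\infty}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title[Critical symplectic connections on compact surfaces]{A short proof that critical symplectic connections on compact surfaces are moment flat}
\author{Claude}
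\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~J.~F.~Fox proved that, on a compact surface of genus at least two, the Cahen--Gutt moment map $\K$ vanishes at every symplectic connection that is critical for the $L^{2}$-norm of $\K$. This note gives a short and self-contained proof, which makes no use of the genus and so also settles the cases of the sphere and the torus. The proof evaluates a single first integral at a maximum and at a minimum of $\K$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and summary of results}\label{introsection}
Let $M$ be a connected surface without boundary, equipped with an area form $\Om$. A \textit{symplectic connection} on $(M,\Om)$ is a torsion-free connection $\nabla$ for which $\Om$ is parallel. All data are assumed smooth. Hamiltonian diffeomorphisms act on the space of these connections, and M.~Cahen and S.~Gutt \cite{Cahen-Gutt} found a moment map $\nabla\mapsto\K(\nabla)\in\cinf(M)$ for the action. On a surface it is the double divergence \eqref{kdefined} of the Ricci tensor. Following D.~J.~F.~Fox \cite{Fox}, for compact $M$ call $\nabla$ \textit{critical} if it is a stationary point of
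\begin{align*}
\ex(\nabla)=\int_{M}\K(\nabla)^{2}\,\Om
\end{align*}
among all symplectic connections, and \textit{moment flat} if $\K(\nabla)=0$.

\begin{theorem}\label{maintheorem}
Every critical symplectic connection on a compact symplectic surface is moment flat.
\end{theorem}

For genus at least two this is Theorem $1.7$ of \cite{Fox}, the principal structural result of that paper. The sphere and the torus are left open there, and they do not appear to have been treated since.

The proof occupies Sections \ref{variationsection} and \ref{integralsection}. It assumes nothing from \cite{Fox} or \cite{Cahen-Gutt} except the definitions. Section \ref{remarksection} contains a corollary and a remark. The rest of the introduction compares the argument with earlier ones and fixes notation.

\subsection{}
F.~Bourgeois and M.~Cahen \cite{Bourgeois-Cahen} showed that on a compact surface a \textit{preferred} symplectic connection, meaning one with $\nabla_{(i}R_{jk)}=0$, is locally symmetric. They found first integrals and analyzed the critical points of a multiple of $\K$. The sphere required separate estimates (see Section $3.1$ of \cite{BCGRS}). Fox extended part of their method to critical connections. His proof (Section $5$ of \cite{Fox}) shows that, if $\K$ is not constant, its critical set consists of isolated points and closed geodesics. It then builds action-angle coordinates and complete flat K\"ahler metrics on the components of the complement, identifies these components as cylinders, and reassembles $M$ from cylinders and disks to obtain $\chi(M)\geq 0$.

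None of these steps is needed here. The argument rests on three facts about a critical connection.
\begin{enumerate}
\item The Hamiltonian flow of $\K$ preserves $\nabla$ (Lemma \ref{variationlemma}).
\item The function $\det(\nabla d\K)+\tfrac{1}{3}\K^{3}$ has the same value at all critical points of $\K$, because there it agrees with a first integral (Lemma \ref{integrallemma}).
\item The function $\det(\nabla d\K)$ has the same value at a maximum and at a minimum of $\K$, because at both it is determined by the period of the flow (Lemma \ref{periodlemma}).
\end{enumerate}
The last two facts force $\max\K=\min\K$. The first is Theorem $1.4$ of \cite{Fox}, and it is reproved below in a few lines. The third is close to an argument of X.~Chen, P.~Lu, and G.~Tian \cite{Chen-Lu-Tian} for Ricci solitons. The sources of each step are described in the remark that follows it.

\subsection{}
The conventions agree with those of \cite{Fox}. Indices are moved with $\Om$. In a frame with $\Om_{12}=1$ the rule is $X^{1}=X_{2}$ and $X^{2}=-X_{1}$. Thus $X_{i}=X^{p}\Om_{pi}$, and interchanging the upper and lower positions in a contracted pair changes the sign. For a one-form $\al$ and a symmetric tensor $S_{ij}$, computing in such a frame gives
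\begin{align}\label{twodim}
&d\al=-(\nabla^{i}\al_{i})\,\Om,& &S_{ij}S^{ij}=2(S_{11}S_{22}-S_{12}^{2})=2\det S.
\end{align}
In particular, divergences integrate to zero when $M$ is compact.

The curvature and the Ricci tensor are given by $(\nabla_{i}\nabla_{j}-\nabla_{j}\nabla_{i})X^{l}=R_{ijk}{}^{l}X^{k}$ and $R_{jk}=R_{pjk}{}^{p}$. On a surface $R_{ijkl}=\Om_{ij}P_{kl}$ for some tensor $P_{kl}$, which is symmetric because $\nabla\Om=0$. Taking the trace identifies $P$ with the Ricci tensor. Hence
\begin{align}\label{curvature}
&R_{ijkl}=\Om_{ij}R_{kl},& &R_{kl}=R_{lk}.
\end{align}
The Cahen--Gutt moment map is $\nabla^{i}\nabla^{j}R_{ij}-\tfrac{1}{2}R^{ij}R_{ij}+\tfrac{1}{4}R^{ijkl}R_{ijkl}$. By \eqref{curvature} the quadratic terms cancel, leaving
\begin{align}\label{kdefined}
\K=\K(\nabla)=\nabla^{i}\nabla^{j}R_{ij}.
\end{align}

\section{Variation of the moment map on a surface}\label{variationsection}
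Associate with $f\in\cinf(M)$ its Hamiltonian vector field $X=\hm_{f}$, its Hessian $S$, which is symmetric, and a one-form $\al$:
\begin{align}\label{xsa}
&X^{i}=-df^{i},& &S_{ij}=\nabla_{i}df_{j},& &\al_{i}=f\,\nabla^{j}R_{ij}-df^{j}R_{ij}.
\end{align}
Note that $\iota_{X}\Om=-df$. When the divergence of $\al$ is expanded, the two terms containing first derivatives of $f$ cancel by the symmetry of $R_{ij}$. What remains is the Green identity
\begin{align}\label{green}
\nabla^{i}\al_{i}=f\K-R_{ij}S^{ij}.
\end{align}
It will be used twice, once integrated and once pointwise.

The Lie derivative of a torsion-free connection is $(\lie_{X}\nabla)_{ij}{}^{k}=\nabla_{i}\nabla_{j}X^{k}+X^{p}R_{pij}{}^{k}$. It is symmetric in $i$ and $j$, and it vanishes exactly when the flow of $X$ preserves $\nabla$. For $X=\hm_{f}$, lowering $k$ and using \eqref{curvature} gives
\begin{align}\label{lienabla}
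(\lie_{X}\nabla)_{ijk}=-\nabla_{i}S_{jk}-df_{i}R_{jk}.
\end{align}
The right side is symmetric in $j$ and $k$, so this tensor is completely symmetric.

\begin{lemma}\label{variationlemma}
On a compact symplectic surface, a symplectic connection $\nabla$ is critical if and only if the flow of $\hm_{\K(\nabla)}$ preserves $\nabla$.
\end{lemma}

\begin{proof}
The symplectic connections are the connections $\nabla+\Pi_{ij}{}^{k}$ with $\Pi_{ijk}$ completely symmetric. Fix $f\in\cinf(M)$, and let a dot denote the derivative at $t=0$ along $\nabla+t\Pi$. Since $\dot{R}_{ijk}{}^{l}=\nabla_{i}\Pi_{jk}{}^{l}-\nabla_{j}\Pi_{ik}{}^{l}$ and $\Pi_{pk}{}^{p}=0$,
\begin{align*}
&\dot{R}_{ij}=\nabla_{p}\Pi_{ij}{}^{p},& &\dot{S}_{ij}=-\Pi_{ij}{}^{p}df_{p}.
\end{align*}
By \eqref{green}, $\int_{M}f\K\,\Om=\int_{M}R_{ij}S^{ij}\,\Om$ for every symplectic connection. Differentiating this, integrating by parts, and using \eqref{lienabla} gives
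\begin{align}\label{moment}
\begin{split}
\int_{M}f\dot{\K}\,\Om&=\int_{M}\left(S^{ij}\nabla_{p}\Pi_{ij}{}^{p}-R^{ij}\Pi_{ij}{}^{p}df_{p}\right)\Om\\
&=-\int_{M}\left(\nabla_{p}S_{ij}+df_{p}R_{ij}\right)\Pi^{ijp}\,\Om=\int_{M}(\lie_{X}\nabla)_{pij}\Pi^{pij}\,\Om.
\end{split}
\end{align}
For $f=\K(\nabla)$ the left side is $\tfrac{1}{2}\dot{\ex}$. As $(\lie_{X}\nabla)_{pij}$ is completely symmetric and $\Pi^{pij}$ is an arbitrary completely symmetric tensor, $\dot{\ex}$ vanishes for all $\Pi$ if and only if $\lie_{X}\nabla=0$.
\end{proof}

\begin{remark}
Equation \eqref{moment} is the two-dimensional case of the moment map identity of \cite{Cahen-Gutt}, and Lemma \ref{variationlemma} is the compact two-dimensional case of Theorem $1.4$ of \cite{Fox}.
\end{remark}

\section{Structural lemmas for Hamiltonian flows preserving a connection}\label{integralsection}
In this section $\nabla$ is a symplectic connection on $(M,\Om)$, and $X$, $S$, and $\al$ are associated with $f\in\cinf(M)$ as in \eqref{xsa}.

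\begin{lemma}\label{integrallemma}
If the flow of $X$ preserves $\nabla$, then
\begin{align}\label{firstintegral}
d\left(\det S+\al(X)\right)=-f\K\,df.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{lienabla}, $\nabla_{i}S_{jk}=-df_{i}R_{jk}$. Differentiating $\det S=\tfrac{1}{2}S_{jk}S^{jk}$ therefore gives
\begin{align}\label{ddet}
d(\det S)=-R_{jk}S^{jk}\,df.
\end{align}
The flow preserves $f$, $\Om$, and $\nabla$, from which $\al$ is built, so $\lie_{X}\al=0$. By Cartan's formula, \eqref{twodim}, and \eqref{green},
\begin{align}\label{dalx}
d(\al(X))=-\iota_{X}d\al=-(\nabla^{i}\al_{i})\,df=\left(R_{jk}S^{jk}-f\K\right)df.
\end{align}
The sum of \eqref{ddet} and \eqref{dalx} is \eqref{firstintegral}.
\end{proof}

\begin{remark}
Applying Cartan's formula to an invariant one-form is the device by which Fox, following \cite{Bourgeois-Cahen}, obtains the first integral $\K^{2}+\rho(\hm_{\K})$, where $\rho_{i}=2\nabla^{j}R_{ij}$ (Lemma $5.1$ of \cite{Fox}). Equation \eqref{ddet} is an instance of the computation underlying Bott's residue formula \cite{Bott}.

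For $f=\K$, equation \eqref{firstintegral} also has a local antecedent. In the action-angle coordinates of Section $6$ of \cite{Fox}, the function $u=\det S+\ric(X,X)$ satisfies $u_{xx}=\K$ with $\K=x+a$, and \eqref{firstintegral} says that $u-\K u_{x}+\tfrac{1}{3}\K^{3}$ is constant. The advantage of \eqref{firstintegral} is that it holds at the critical points of $\K$, where those coordinates do not exist.
\end{remark}

\begin{lemma}\label{periodlemma}
If $M$ is compact and the flow of $X$ preserves $\nabla$, then $\det S$ has the same value at all local extrema of $f$.
\end{lemma}

\begin{proof}
Let $\phi_{t}$ be the flow of $X$, and let $\Lambda=\{t\in\rea:\phi_{t}=\Id_{M}\}$. Let $p$ be a local extremum of $f$. Then $X$ vanishes at $p$, so $\phi_{t}(p)=p$ and $T_{p}\phi_{t}=e^{tA}$, where $A$ is the value at $p$ of $\nabla_{i}X^{j}=-S_{i}{}^{j}$.

For each $t$, the set of $q\in M$ with $\phi_{t}(q)=q$ and $T_{q}\phi_{t}=\Id$ is closed. It is also open, because $\phi_{t}$ maps geodesics to geodesics and so is the identity on a normal neighborhood of any such $q$. Since $M$ is connected, it follows that
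\begin{align*}
\Lambda=\{t\in\rea:e^{tA}=\Id\}.
\end{align*}

At $p$ the Hessian $S$ is semidefinite, so $\det S(p)=\omega^{2}$ for some $\omega\geq 0$. The endomorphism $A$ has trace $0$ and determinant $\omega^{2}$, so $A^{2}=-\omega^{2}\Id$. If $\omega>0$, then $e^{tA}=\cos(\omega t)\Id+\omega^{-1}\sin(\omega t)A$, and $\Lambda=(2\pi/\omega)\mathbb{Z}$. If $\omega=0$, then $e^{tA}=\Id+tA$, and $\Lambda$ is $\{0\}$ or $\rea$. Thus $\Lambda$ determines $\omega$, and $\Lambda$ does not depend on $p$.
\end{proof}

\begin{remark}
Chen, Lu, and Tian \cite{Chen-Lu-Tian} deduce the periodicity of a Killing flow on a surface from that of its linearization at a zero. They then rule out nontrivial shrinking Ricci solitons by integrating an ordinary differential equation from one pole to the other. The present proof follows the same pattern without a metric. The flow is not known in advance to be periodic, and Lemma \ref{periodlemma} is stated so that this never has to be decided.
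\end{remark}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Let $\nabla$ be critical and take $f=\K$. By Lemma \ref{variationlemma} the flow of $X$ preserves $\nabla$, so by Lemma \ref{integrallemma} the function
\begin{align}\label{constant}
\det S+\al(X)+\tfrac{1}{3}\K^{3}
\end{align}
is constant on $M$. Compare its values at a point where $\K$ attains its maximum and at a point where $\K$ attains its minimum. The term $\al(X)$ vanishes at both points, because $X$ does. By Lemma \ref{periodlemma}, the term $\det S$ has the same value at both. Hence $(\max\K)^{3}=(\min\K)^{3}$, and $\K$ is constant. By \eqref{kdefined}, $\K$ is a divergence, so its integral vanishes and $\K=0$.
\end{proof}

\section{Metric connections and singular examples}\label{remarksection}
Since Theorem \ref{maintheorem} includes the sphere, it implies Theorem $1.11$ of \cite{Fox}, whose proof there uses an integral identity of Bourguignon and Ezin for conformal Killing fields.

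\begin{corollary}
Let $g$ be a Riemannian metric with area form $\Om$ on a compact oriented surface. Its Levi-Civita connection is critical if and only if $g$ has constant curvature.
\end{corollary}

\begin{proof}
If $\kappa$ is the Gauss curvature, then $R_{ij}=\kappa g_{ij}$. Raising both indices of $g_{ij}$ with $\Om$ gives the inverse metric, so \eqref{kdefined} reads $\K=\Delta_{g}\kappa$. If the connection is critical, then $\kappa$ is harmonic by Theorem \ref{maintheorem}, and hence constant. If $\kappa$ is constant, then $\K=0$ and the connection minimizes $\ex$.
\end{proof}

\begin{remark}
Section $7$ of \cite{Fox} exhibits connections on the sphere that have nonconstant $\K$ and satisfy $\lie_{\hm_{\K}}\nabla=0$ away from the two poles, where they are continuous but not differentiable. The first integral \eqref{constant} shows how they escape Theorem \ref{maintheorem}. With $x$ the height and $y$ the longitude, one of them has $\K=\tfrac{3}{2}x$, $X=\tfrac{3}{2}\partial_{y}$, and $\rho=\tfrac{1}{2}(1-3x^{2})\,dy$. The one-form $\al=\tfrac{1}{2}\K\rho+\ric(X,\,\cdot\,)$ is unbounded near the poles. As $x\to\pm1$, the term $\tfrac{1}{2}\K\rho(X)$ of $\al(X)$ tends to $\mp\tfrac{9}{8}$ rather than to $0$, and this exactly cancels the limit of $\tfrac{1}{3}\K^{3}$.
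\end{remark}

\end{document}
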